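# Local times and uniform dimension results for nonlinear stochastic heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be an $\mathbb R^d$-valued solution of $\partial_tu=\Delta u+b(u)+\sigma(u)\dot W$, where $\dot W$ is space-time white noise in one space dimension and $\sigma$ is Hölder continuous. We prove that if $d\le5$, then $u$ has jointly continuous local times at the levels where $\sigma$ is nondegenerate.

We also prove Kaufman's uniform dimension theorem for $u$ when $d\ge6$, for all the paths $u(\cdot,x)$ when $d\ge4$, and for all the profiles $u(t,\cdot)$ when $d\ge2$. For nonconstant $\sigma$ the last statement was known only when $d\ge4$. These ranges of $d$ are optimal. We obtain the corresponding results in every space dimension for noise with a Riesz covariance. All of them follow from a form of local nondeterminism for $u$ that requires neither smooth coefficients nor uniqueness of solutions.

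## 1. Introduction

For integers $d,m,k\ge1$, consider the system

$$\partial_tu=\Delta u+b(u)+\sigma(u)\dot W,\qquad t>0,\ x\in\mathbb X,\qquad u(0,\cdot)=u_0. \tag{1.1}$$

Here $u$ takes values in $\mathbb R^d$ and $u_0$ is a bounded Borel function. The $m$ coordinates of $\dot W$ are independent centered Gaussian noises, all of one of the following two types.

- **(W)** Space-time white noise, with $k=1$ and $\mathbb X=\mathbb R$ or $\mathbb R/\mathbb Z$. In this case we set $\alpha=1$.
- **(R)** Noise with covariance $\delta(t-t')|x-x'|^{-\alpha}$, with $\mathbb X=\mathbb R^k$ and $0<\alpha<\min\{2,k\}$.

We assume that $b:\mathbb R^d\to\mathbb R^d$ is Borel with polynomial growth, and that $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ satisfies, for some $\gamma\in(0,1]$,

$$|\sigma(v)-\sigma(v')|\le c\,(|v-v'|^\gamma+|v-v'|). \tag{1.2}$$

Let $(\mathcal F_t)$ be a filtration to which $W$ is adapted, such that the noise after time $t$ is independent of $\mathcal F_t$. Let $G$ be the heat kernel on $\mathbb X$. A *solution* is an adapted field $u$, continuous on $(0,\infty)\times\mathbb X$, such that

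$$u(t,x)=(G_tu_0)(x)+\int_0^t\!\!\int_{\mathbb X}G_{t-s}(x,w)\big[b(u(s,w))\,dw\,ds+\sigma(u(s,w))\,W(ds,dw)\big] \tag{1.3}$$

and

$$\sup_{t\le t_0,\,x\in\mathbb X}\mathbb E|u(t,x)|^p<\infty\qquad\text{for all }p,t_0<\infty. \tag{1.4}$$

For Lipschitz coefficients there is exactly one solution [4, 22]. We do not assume uniqueness, so weak solutions such as those of [20] are included. The open set of nondegenerate levels is

$$O=\{y\in\mathbb R^d:\ \sigma(y)\sigma(y)^{\mathsf T}\text{ is invertible}\}.$$

For $z=(t,x)$ and $z'=(t',x')$ put

$$H=1-\frac\alpha2,\qquad Q=\frac{2+k}H,\qquad \rho(z,z')=|t-t'|^{H/2}+|x-x'|^H. \tag{1.5}$$

In case (W), $H=1/2$ and $Q=6$.

When $b=0$ and $\sigma$ is constant, $u$ is Gaussian, and its sample paths can be studied through lower bounds on conditional variances, that is, through local nondeterminism; see [3, 18, 23]. For nonconstant $\sigma$, Malliavin calculus gives density bounds at one and two points if the coefficients are smooth and uniformly elliptic. These bounds lead to hitting probabilities and, with positive probability, to the dimension of a fixed level set; see [5, 6] and also [8].

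Continuity of local times and uniform dimension theorems call for estimates at arbitrarily many points. We know of two such results for nonconstant $\sigma$, both in case (W). Boufoussi and Nachit [2] proved that, for smooth uniformly elliptic coefficients, $d\le3$ and a fixed $x$, the process $u(\cdot,x)$ has a jointly continuous local time. This does not reach the dimensions $d=4,5$, in which the field has local times although the paths $u(\cdot,x)$ do not. Khoshnevisan, Lee, Pu and Xiao [14] considered Lipschitz coefficients on the torus, with $\sigma$ nondegenerate. They proved the analogue of Kaufman's theorem [13]: almost surely,

$$\dim u(\{t\}\times E)=2\dim E\qquad\text{for all }t>0\text{ and all compact }E. \tag{1.6}$$

Their result covers the optimal range $d\ge2$ when $\sigma$ is constant, but requires $d\ge4$ otherwise.

The purpose of this paper is to close both gaps. We show that $u$ has jointly continuous local times whenever $d<Q$ (Theorem 3.1) and that (1.6) holds whenever $d\ge2$ (Theorem 4.3). We also obtain uniform dimension theorems in time, in space-time and for inverse images. To our knowledge these results are new even for smooth nonconstant $\sigma$, apart from the cases just described.

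Our decomposition of the noise resembles one of Ayache, Wu and Xiao [1]. To prove joint continuity of the local times of a fractional Brownian sheet, they cut the domain of the white noise into disjoint rectangles. The rectangles produce independent Gaussian pieces, each supplying one part of the required nondeterminism, and the rest of the field is discarded. We make such a decomposition with one box for each point *and each scale*. The solution is nearly Gaussian over a short range of scales, and the gains from different boxes multiply.

Several ingredients are borrowed. Freezing $\sigma$ over a short time is a standard device [7, 10, 14], and its use to regularize a law goes back to [9, 11]. The splitting into conditional means and martingale differences in Section 3 is in the spirit of [15, 21]. The passage from covering estimates to uniform dimension results follows [13, 17].

Section 2 contains the decomposition and the resulting nondeterminism. Section 3 proves joint continuity of the local times. Section 4 gives Hölder conditions and the dimension theorems.

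We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$, $\lambda$ for Lebesgue measure, and $\dim$, $\dim_\rho$ for Hausdorff dimension in the Euclidean metric and in $\rho$. Let $\mathcal A$ be the class of compact intervals (rectangles) in $(0,\infty)\times\mathbb X$. Throughout, $K\subset O$ is compact, and $I=[a,a^{-1}]\times[-a^{-1},a^{-1}]^k$ for some $a\in(0,1)$; on the torus the second factor is $\mathbb X$. Countably many pairs $(I,K)$ suffice for all almost sure statements. Constants $c$ may depend on $I$, $K$, the equation, the bounds (1.4) and the fixed parameters of a statement, but not on the points or radii in it. Finite random constants are denoted by $C$.

## 2. Local nondeterminism

Let $\mathcal H$ be the Hilbert space of the spatial covariance. Thus $\|f\|_{\mathcal H}^2$ equals $\int f^2$ in case (W) and $\iint f(w)f(w')|w-w'|^{-\alpha}\,dw\,dw'$ in case (R). Gaussian bounds on $G$ and scaling give, for $0<s\le1$ and $q\ge0$,

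$$\big\|G_s(x,\cdot)\,|x-\cdot|^q\big\|_{\mathcal H}^2\le c\,s^{q-\alpha/2},\qquad \|G_s(x,\cdot)\|_{\mathcal H}^2\ge c^{-1}s^{-\alpha/2}. \tag{2.1}$$

For predictable $F$ and $p\ge2$, the inequalities of Burkholder and Minkowski give

$$\Big\|\iint F\,dW\Big\|_p^2\le c\int\big\|\,\|F(s,\cdot)\|_p\big\|_{\mathcal H}^2\,ds. \tag{2.2}$$

The usual increment estimates [19, 22] use only the moment bounds on $b(u)$ and $\sigma(u)$. They show that, for every $\eta\in(0,1)$ and $p\ge2$,

$$\|u(z)-u(z')\|_p\le c\,(\rho(z,z')\wedge1)^{1-\eta},\qquad z,z'\in[a/2,a^{-1}]\times\mathbb X. \tag{2.3}$$

By Kolmogorov's theorem, $u$ is $\rho$-Hölder continuous on $I$ of every order less than one, and the Hölder constants have all moments.

We want disjoint subsets of space-time to carry independent noises. In case (W) this is so, and we put $\mathcal W=W$ and $\mathcal Kf=f$. In case (R) we use the standard decomposition of the Riesz kernel into scales. Take a smooth radial function $\chi\ge0$, not identically zero and supported in the unit ball, and set

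$$\mathcal Kf(v,\ell)=\ell^{-(k+\alpha+1)/2}\int f(w)\,\chi\Big(\frac{w-v}\ell\Big)\,dw,\qquad v\in\mathbb R^k,\ \ell>0.$$

The integral $\int_0^\infty\ell^{-\alpha-1}(\chi*\chi)(w/\ell)\,d\ell$ is a multiple of $|w|^{-\alpha}$. So we can normalize $\chi$ to make $\mathcal K:\mathcal H\to L^2(dv\,d\ell)$ an isometry. Adjoin an independent white noise $\mathcal W'$ in the variables $(s,v,\ell)$, enlarge $(\mathcal F_t)$ by its filtration, and put

$$\mathcal W(g)=W(\mathcal K^*g)+\mathcal W'(g-\mathcal K\mathcal K^*g).$$

Then $\mathcal W$ is an $(\mathcal F_t)$-white noise and $W(f)=\mathcal W(\mathcal Kf)$. By the restriction of $\mathcal W$ to a set $R$ of points $(s,v)$ we mean its restriction to $R\times(0,\infty)$.

Fix $\kappa\in(0,1/2)$. For $z=(t,x)\in I$ and small $r\ge0$, let $M(z,r)$ be the right-hand side of (1.3) with the time integral stopped at $t-r^{2/H}$. It is $\mathcal F_{t-r^{2/H}}$-measurable, and $M(z,0)=u(z)$. For $0\le r'<r$ define a box and its Gaussian piece by

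$$R(z,r,r')=(t-r^{2/H},\,t-r'^{\,2/H}]\times\{v:|v-x|\le r^{(1-\kappa)/H}\},$$

$$Y(z,r,r')=\int_{R(z,r,r')}\mathcal K\big(G_{t-s}(x,\cdot)\big)\,d\mathcal W. \tag{2.4}$$

The box lies within $\rho$-distance $2r^{1-\kappa}$ of $z$.

**Lemma 2.1.** *Let $\nu=\min\{\gamma/2,\ \kappa\alpha/(2H)\}$. For all $p\ge2$, $z\in I$, sufficiently small $r>0$ and $0\le r'\le r/2$, the coordinates of $Y=Y(z,r,r')$ are independent centered Gaussian variables with a common variance in $[c^{-1}r^2,cr^2]$. Moreover,*

$$\|u(z)-M(z,r)\|_p\le c\,r, \tag{2.5}$$

$$\|M(z,r')-M(z,r)-\sigma(u(z))Y\|_p\le c\,r^{1+\nu}. \tag{2.6}$$

**Proof.** Let $Y^\circ$ be defined like $Y$ but without the restriction on $v$. By (2.1), its coordinates have variance comparable to $r^2$. Put $\ell_0=r^{(1-\kappa)/H}$. By (2.1) with $q=1$,

$$\int_0^{r^{2/H}}\big\|G_s(x,\cdot)\mathbf 1_{\{|x-\cdot|>\ell_0/2\}}\big\|_{\mathcal H}^2\,ds\le c\,r^{2+2\kappa/H}.$$

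In case (W) this bounds the variance of $Y^\circ-Y$. In case (R) it bounds the contribution of $\ell\le\ell_0/2$, because $\chi$ is supported in the unit ball. For the other values of $\ell$, Young's inequality gives $\int|\mathcal KG_s(x,\cdot)|^2dv\le c\,\ell^{-\alpha-1}$. So they contribute at most $c\,r^{2/H}\ell_0^{-\alpha}=c\,r^{2+\kappa\alpha/H}$. In both cases

$$\|Y^\circ-Y\|_p\le c\,r^{1+\nu}, \tag{2.7}$$

and the first assertion follows.

The drift integral over a time interval of length at most $r^{2/H}$ has $L^p$ norm at most $cr^{2/H}\le cr^2$. Together with (2.1) and (2.2), this gives (2.5).

By (1.2) and (2.3), $\|\sigma(u(z_1))-\sigma(u(z_2))\|_p\le c\,\rho(z_1,z_2)^{\gamma/2}$ on $[a/2,a^{-1}]\times\mathbb X$. Let $z^-=(t-r^{2/H},x)$. Apart from the drift integral, $M(z,r')-M(z,r)-\sigma(u(z^-))Y^\circ$ is the stochastic integral of

$$G_{t-s}(x,w)\,[\sigma(u(s,w))-\sigma(u(z^-))]$$

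over the time interval of the box. By (2.1) and (2.2), the square of its $L^p$ norm is at most

$$c\int_0^{r^{2/H}}\big(r^\gamma+s^{H\gamma/2}\big)s^{-\alpha/2}\,ds\le c\,r^{2+\gamma}.$$

Finally, replace $Y^\circ$ by $Y$ and $\sigma(u(z^-))$ by $\sigma(u(z))$. By (2.7) and the Cauchy–Schwarz inequality, the error is at most $cr^{1+\nu}$ in $L^p$. □

The next lemma lets us multiply the gains from disjoint boxes, even when their time intervals overlap.

**Lemma 2.2.** *Let $R_1,\dots,R_q$ be disjoint boxes, and let $s_l$ be the starting time of $R_l$. Suppose that $Y_l$ is an $\mathbb R^d$-valued function of the restriction of $\mathcal W$ to $R_l$, and that $M_l$ is $\mathbb R^d$-valued and $\mathcal F_{s_l}$-measurable. Then, for all $\delta_l>0$,*

$$\mathbb P\{|M_l+Y_l|\le\delta_l\text{ for all }l\}\le\prod_{l=1}^q\ \sup_{v\in\mathbb R^d}\mathbb P\{|v+Y_l|\le\delta_l\}.$$

**Proof.** We may assume that $s_q=\max_ls_l$. Let $\mathcal G$ be generated by $\mathcal F_{s_q}$ and the restriction of $\mathcal W$ to $((s_q,\infty)\times\mathbb X)\setminus R_q$. All the $M_l$ are $\mathcal G$-measurable, and so are the $Y_l$ with $l<q$. On the other hand, $Y_q$ is independent of $\mathcal G$. Condition on $\mathcal G$ and use induction on $q$. □

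We can now prove the basic estimate. For a Gaussian field, the same inequality with $\eta=0$ is what local nondeterminism provides.

**Theorem 2.3.** *For every $n\ge1$ and $\eta>0$ there is a constant $c_{2,1}$ with the following property. Let $z_j=(t_j,x_j)\in I$, with $t_1\le\dots\le t_n$, and put*

$$\rho_1=1,\qquad\rho_j=1\wedge\min_{l<j}\rho(z_l,z_j)\quad(j\ge2).$$

*Then, for all $y_1,\dots,y_n\in K$ and $0<\varepsilon\le1$,*

$$\mathbb P\{|u(z_j)-y_j|\le\varepsilon,\ 1\le j\le n\}\le c_{2,1}\,\varepsilon^{-\eta}\prod_{j=1}^n\Big(\frac{\varepsilon}{\varepsilon\vee\rho_j}\Big)^d. \tag{2.8}$$

**Proof.** Choose first $\kappa\in(0,1/2)$, and then an integer $N$, so that

$$nd\Big(\kappa+\frac{3+1/\nu}N\Big)\le\eta, \tag{2.9}$$

where $\nu$ is as in Lemma 2.1. It suffices to consider small $\varepsilon$; in particular we assume $\varepsilon^{1/N}<1/4$. Put $r_i=\varepsilon^{i/N}$. Call a pair of integers $(j,i)$ *admissible* if

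$$1/\nu\le i\le N-1\qquad\text{and}\qquad4r_i\varepsilon^{-\kappa}<\rho_j.$$

For such a pair let $R_{j,i}=R(z_j,r_i,r_{i+1})$ and $Y_{j,i}=Y(z_j,r_i,r_{i+1})$. Since $r_i\ge\varepsilon$, the box $R_{j,i}$ lies within distance $2r_i\varepsilon^{-\kappa}$ of $z_j$. The proof has three steps.

(a) *The boxes are disjoint.* Boxes with the same $j$ occupy disjoint time intervals. Now consider $R_{l,i'}$ and $R_{j,i}$ with $l<j$. If $i'<i$, then

$$t_l-r_{i'+1}^{2/H}\le t_j-r_i^{2/H},$$

so the first box ends before the second begins. If $i'\ge i$, the two boxes lie within distance $2r_i\varepsilon^{-\kappa}$ of $z_l$ and $z_j$ respectively, whereas $\rho(z_l,z_j)>4r_i\varepsilon^{-\kappa}$.

(b) *Each box imposes a constraint.* Let $E$ be the event in (2.8), and set

$$X_{j,i}=M(z_j,r_i)-y_j+\sigma(y_j)Y_{j,i}.$$

We have the identity

$$\begin{aligned}X_{j,i}={}&\big[M(z_j,r_i)+\sigma(u(z_j))Y_{j,i}-M(z_j,r_{i+1})\big]+\big[M(z_j,r_{i+1})-u(z_j)\big]\\&+\big[u(z_j)-y_j\big]+\big[\sigma(y_j)-\sigma(u(z_j))\big]Y_{j,i}.\end{aligned}$$

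After multiplication by $\mathbf 1_E$, the four terms have $L^p$ norms at most $cr_i^{1+\nu}$, $cr_{i+1}$, $\varepsilon$ and $c\varepsilon^\gamma r_i$. Since $i\nu\ge1$, we have $\varepsilon^\gamma r_i\le r_i^{1+\nu}\le r_{i+1}$. Hence $\|\mathbf 1_EX_{j,i}\|_p\le cr_{i+1}$ for every $p$. Chebyshev's inequality with $p\ge ndN^2$ now gives

$$\mathbb P(E)\le c\,\varepsilon^{nd}+\mathbb P\big\{|X_{j,i}|\le r_{i+1}\varepsilon^{-1/N^2}\text{ for all admissible }(j,i)\big\}. \tag{2.10}$$

The matrices $\sigma(y)\sigma(y)^{\mathsf T}$, $y\in K$, are uniformly positive definite. So the density of $\sigma(y_j)Y_{j,i}$ is at most $cr_i^{-d}$. Let $m_j\le N$ be the number of admissible pairs with first entry $j$. By (a) and Lemma 2.2, the last probability in (2.10) is at most

$$c\prod_{j=1}^n\varepsilon^{m_j(d/N-d/N^2)}\le c\prod_{j=1}^n\varepsilon^{d(m_j-1)/N}. \tag{2.11}$$

(c) *Counting the boxes.* Write $\varepsilon\vee\rho_j=\varepsilon^{a_j}$ with $a_j\in[0,1]$. Suppose that

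$$\max\{1/\nu,\ N(a_j+\kappa)+1\}\le i\le N-1.$$

Then $a_j<1$ and $r_i\varepsilon^{-\kappa}\le\rho_j\varepsilon^{1/N}<\rho_j/4$, so $(j,i)$ is admissible. Therefore $m_j\ge N(1-a_j-\kappa)-2-1/\nu$. By (2.9), the quantity (2.11) is at most $c\,\varepsilon^{-\eta}\prod_j\varepsilon^{d(1-a_j)}$. This has the form of the right-hand side of (2.8), and it also dominates the first term in (2.10). □

For a finite Borel measure $\mu$ on $I$ and $0<\varepsilon\le1$, define

$$S(\mu,\varepsilon)=\sup_{y\in K}\mu\{z:|u(z)-y|<\varepsilon\},\qquad V_\varepsilon(\mu)=\sup_{z\in I}\int\frac{\mu(dz')}{[\varepsilon\vee(\rho(z,z')\wedge1)]^d}.$$

Note that $V_\varepsilon(\mu)\ge\mu(I)$ and that $V_\varepsilon(\mu)$ is nonincreasing in $\varepsilon$.

**Corollary 2.4.** *For all $p,q\ge1$ and $\eta>0$ there is a constant $c_{2,2}$, independent of $\mu$ and $\varepsilon$, such that*

$$\|S(\mu,\varepsilon)\|_p\le c_{2,2}\,\varepsilon^{d-\eta}V_\varepsilon(\mu), \tag{2.12}$$

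$$\mathbb P\{S(\mu,\varepsilon)>\varepsilon^{d-\eta}V_\varepsilon(\mu)\}\le c_{2,2}\,\varepsilon^q. \tag{2.13}$$

**Proof.** We may assume $\varepsilon\le1/2$. Fix $y\in K$, and write the $n$th moment of $\mu\{|u-y|\le2\varepsilon\}$ as an integral over $I^n$. At the cost of a factor $n!$, we may order the points by time and apply (2.8) with $\eta=1$. For $j\ge2$,

$$(\varepsilon\vee\rho_j)^{-d}\le\sum_{l<j}[\varepsilon\vee(\rho(z_l,z_j)\wedge1)]^{-d}.$$

Drop the ordering constraint and integrate $z_n,\dots,z_1$ in turn. This bounds the moment by $c\,\varepsilon^{nd-1}V_\varepsilon(\mu)^n$. Summing over an $\varepsilon$-net of $K$ with at most $c\varepsilon^{-d}$ points, we get

$$\|S(\mu,\varepsilon)\|_n\le c\,\varepsilon^{d-(d+1)/n}V_\varepsilon(\mu).$$

Taking $n$ large proves (2.12). Then (2.13) follows from (2.12), with $\eta/2$ in place of $\eta$, and Chebyshev's inequality. □

## 3. Joint continuity of the local times

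Let $\mu$ be a finite measure with compact support in $(0,\infty)\times\mathbb X$. A *local time* of $u$ on $O$ relative to $\mu$ is a function $L(\cdot,\mu)$ such that

$$\int f(u(z))\,\mu(dz)=\int_Of(y)L(y,\mu)\,dy$$

for all continuous $f$ with compact support in $O$. We refer to [12] for the general theory. When $\mu$ is Lebesgue measure on $T\in\mathcal A$, we write $L(y,T)$. We will use the growth condition

$$\mu\{z':\rho(z,z')\le r\}\le c_{3,1}\,r^s\qquad\text{for all }z\text{ and all }r>0. \tag{3.1}$$

**Theorem 3.1.** *Let $u$ be a solution of (1.1).*

(i) *If $d<Q$, then almost surely the local times $L(y,T)$ exist for all $T\in\mathcal A$. They have a version that is jointly continuous in $y\in O$ and the endpoints of $T$.*

(ii) *If $d<2/H$, the same holds for the measures $\lambda|_J\otimes\delta_x$, with joint continuity in $y$, $x$ and the endpoints of the time interval $J$.*

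(iii) *If $d<k/H$, the same holds for the measures $\delta_t\otimes\lambda|_J$, with joint continuity in $y$, $t>0$ and the endpoints of the interval $J\subset\mathbb X$.*

(iv) *If $\mu$ satisfies (3.1) for some $s>d$, then almost surely $L(\cdot,\mu)$ exists and is continuous on $O$.*

**Remark 3.2.** In case (W), the conditions in (i), (ii) and (iii) read $d\le5$, $d\le3$ and $d=1$. If $d>Q$, Hölder continuity shows that the range of $u$ is Lebesgue-null, so there are no local times. The same argument applies to (ii) and (iii) above their thresholds. In case (W) with $d=6$, the range is also null, by [7], for $\mathbb X=\mathbb R$, $b=0$ and Lipschitz $\sigma$. Thus the range of $d$ in (i) cannot be enlarged in case (W). We make no claim about $d=Q$ in case (R).

For $d=1$, the theorem covers the parabolic Anderson model, $\sigma(v)=v$, and the density of super-Brownian motion, $\sigma(v)=\sqrt{|v|}$, at all positive levels.

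Because of the factor $\varepsilon^{-\eta}$, Corollary 2.4 alone does not yield even the existence of local times. The next lemma gains a fixed power of $\varepsilon$ from cancellation, and this absorbs the loss. We write $\varphi_\varepsilon=\varepsilon^{-d}\varphi(\cdot/\varepsilon)$.

**Lemma 3.3.** *Let $\varphi$ be smooth and supported in the open unit ball of $\mathbb R^d$, with $\int\varphi=0$. Let $\mu$ be a measure on $I$ satisfying (3.1) with $s>d$. There is $\theta=\theta(d,s,\gamma,\alpha)\in(0,1]$ such that, for all $p\ge2$, $y\in K$ and $0<\varepsilon\le1$,*

$$\Big\|\int\varphi_\varepsilon(u(z)-y)\,\mu(dz)\Big\|_p\le c_{3,2}\,\varepsilon^\theta. \tag{3.2}$$

*The constant depends on $\mu$ only through $s$ and $c_{3,1}$.*

**Proof.** Choose $\kappa\in(0,1/2)$ with $(1-\kappa)s>d$, and let $\nu$ be as in Lemma 2.1. Choose $\tau\in(0,1/4)$ so small that

$$\theta_1:=\nu-(2d+5)\tau>0,\qquad\theta_2:=(1-\tau)(1-\kappa)s-d-(2d+1)\tau>0.$$

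Put

$$\delta=\frac\tau{2d+2},\qquad r=\varepsilon^{1-\tau},\qquad\bar r=r\varepsilon^{-\delta}\le\varepsilon^{1-2\tau},\qquad h=r^{2/H}.$$

We may assume that $\varepsilon$ is small; in particular $4\varepsilon\le\bar r\le1$.

For $z=(t,x)\in I$ with $ih\le t<(i+1)h$, let $r(z)=(t-(i-1)h)^{H/2}\in[r,2r]$. Set $M(z)=M(z,r(z))$ and $Y(z)=Y(z,r(z),0)$. Then $M(z)$ is $\mathcal F_{(i-1)h}$-measurable and $Y(z)$ is independent of $\mathcal F_{(i-1)h}$. Both fields are continuous in probability on each of these time strips, so we may take jointly measurable versions. Define

$$\xi(z)=\varphi_\varepsilon\big(M(z)+\sigma(y)Y(z)-y\big),\qquad\bar\xi(z)=\mathbb E[\xi(z)\mid\mathcal F_{(i-1)h}].$$

We estimate in turn the integrals of $\varphi_\varepsilon(u-y)-\xi$, of $\bar\xi$, and of $\xi-\bar\xi$.

(a) *Pointwise bounds.* Let $N_z$ be the event that at least one of the inequalities

$$\max\{|u(z)-M(z)|,\ |Y(z)|,\ |\sigma(y)Y(z)|\}\le\bar r/4,$$

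$$|u(z)-M(z)-\sigma(u(z))Y(z)|\le\bar r^{1+\nu}$$

fails. Since $\bar r/r=\varepsilon^{-\delta}$, Lemma 2.1 and Chebyshev's inequality give $\mathbb P(N_z)\le c\varepsilon^q$ for every $q$. Hence $e(z)=\varepsilon^{-d}(\mathbf 1_{N_z}+\mathbb P(N_z))$ satisfies $\|e(z)\|_p\le c\varepsilon$. Let $\Gamma(z)=\mathbf 1\{|u(z)-y|<\bar r\}$.

Suppose that $N_z$ does not occur and $\Gamma(z)=0$. Then $|M(z)-y|\ge3\bar r/4$. Consequently $\varphi_\varepsilon(u(z)-y)=\xi(z)=0$ and $|\bar\xi(z)|\le c\varepsilon^{-d}\mathbb P(N_z)$.

Suppose instead that $N_z$ does not occur and $\Gamma(z)=1$. Then (1.2) gives $|u(z)-M(z)-\sigma(y)Y(z)|\le c\bar r^{1+\nu}$.

Finally, the density $g$ of $\sigma(y)Y(z)$ satisfies $|\nabla g|\le cr^{-d-1}$. As $\int\varphi=0$, we always have $|\bar\xi(z)|\le c\varepsilon r^{-d-1}$. Altogether,

$$\begin{aligned}|\varphi_\varepsilon(u-y)-\xi|&\le c\,\varepsilon^{-d-1}\bar r^{1+\nu}\,\Gamma+ce,\\ |\bar\xi|&\le c\,\varepsilon r^{-d-1}\,\Gamma+ce,\\ |\xi|+|\bar\xi|&\le c\,\varepsilon^{-d}\,\Gamma+ce.\end{aligned}$$

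(b) *Integration.* By (3.1) and $s>d$, the quantities $V_\varepsilon(\mu)$ are bounded uniformly in $\varepsilon$. So (2.12) gives $\|\int\Gamma\,d\mu\|_p\le c\,\bar r^d\varepsilon^{-\delta}$. It follows from (a) that

$$\Big\|\int|\varphi_\varepsilon(u-y)-\xi|\,d\mu\Big\|_p\le c\,\varepsilon^{\theta_1},\qquad\Big\|\int|\bar\xi|\,d\mu\Big\|_p\le c\,\varepsilon^{\tau-(d+1)\delta}=c\,\varepsilon^{\tau/2}, \tag{3.3}$$

$$\Big\|\int(|\xi|+|\bar\xi|)\,d\mu\Big\|_p\le c\,\varepsilon^{-(2d+1)\tau}. \tag{3.4}$$

(c) *The centered part.* Let $\ell_0=(2r)^{(1-\kappa)/H}$. Partition $\mathbb X$ by a grid of cubes $J$ with side between $3\ell_0$ and $4\ell_0$, using an even number of arcs on the torus. For each cell $U=[ih,(i+1)h)\times J$, put

$$Z_U=\int_U(\xi-\bar\xi)\,d\mu.$$

A cell has $\rho$-diameter at most $cr^{1-\kappa}$. So (3.1) gives the deterministic bound

$$|Z_U|\le c\,\varepsilon^{(1-\tau)(1-\kappa)s-d}. \tag{3.5}$$

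Divide the cells into $2^{k+1}$ classes according to the parities of their indices. Let $U^*$ be the product of $((i-1)h,(i+1)h]$ and the closed $\ell_0$-neighborhood of $J$. It contains the boxes that define $Y(z)$ for $z\in U\cap I$. Within one class, the sets $U^*$ are disjoint.

Order the cells of a class first by $i$, and then arbitrarily. Let $\mathcal G_U$ be generated by $\mathcal F_{(i-1)h}$ and the restrictions of $\mathcal W$ to the sets $U'^*$, where $U'$ precedes $U$ and has the same $i$. The earlier variables $Z_{U'}$ are $\mathcal G_U$-measurable. For $z\in U$, so is $M(z)$, whereas $Y(z)$ is independent of $\mathcal G_U$. Hence $\mathbb E[Z_U\mid\mathcal G_U]=0$, and the $Z_U$ of one class are martingale differences.

By Burkholder's inequality, (3.4) and (3.5),

$$\Big\|\sum_UZ_U\Big\|_p\le c\,\Big\|\max_U|Z_U|\cdot\sum_U|Z_U|\Big\|_{p/2}^{1/2}\le c\,\varepsilon^{\theta_2/2}.$$

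Together with (3.3), this proves (3.2) with $\theta=\min\{\theta_1,\tau/2,\theta_2/2\}$. □

**Proof of Theorem 3.1.** In each of the four cases, the measures supported in $I$ form a family $\{\mu_w\}$ indexed by a compact subset $P$ of a Euclidean space. In case (iv), $P$ is a single point. These measures satisfy (3.1) uniformly, with $s=Q$, $2/H$ and $k/H$ in the first three cases. Thus $s>d$ in every case. Moreover, for $|w-w'|\le1$,

$$\Big|\int f\,d\mu_w-\int f\,d\mu_{w'}\Big|\le c\,\|f\|_*\,|w-w'|^{H/4}, \tag{3.6}$$

where $\|f\|_*$ is the Hölder norm of order $1/2$ on $(I,\rho)$.

Take a smooth probability density $\psi$ supported in the open unit ball, and put

$$L_j(y,w)=\int\psi_{2^{-j}}(u(z)-y)\,\mu_w(dz).$$

Lemma 3.3, applied to $\varphi=\psi_{1/2}-\psi$, gives

$$\|L_{j+1}(y,w)-L_j(y,w)\|_p\le c\,2^{-\theta j}\qquad\text{on }K\times P.$$

By (2.3) and (3.6), there is a random variable $\Xi$ with all moments such that, for $|y-y'|+|w-w'|\le1$,

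$$|L_j(y,w)-L_j(y',w')|\le\Xi\,2^{(d+1)j}\,(|y-y'|+|w-w'|)^{H/4}.$$

Choose a net in $K\times P$ of mesh $2^{-4(d+2)j/H}$. It can be taken with at most $c2^{Aj}$ points, where $A$ does not depend on $j$ or $p$. For large $p$ we obtain

$$\Big\|\sup_{K\times P}|L_{j+1}-L_j|\Big\|_p\le c\,2^{Aj/p-\theta j}+c\,2^{-j}\le c\,2^{-\theta j/2}.$$

Therefore, almost surely, $L_j$ converges uniformly on $K\times P$ to a continuous function $L$, and

$$\sup_{K\times P}|L-L_j|\le C\,2^{-\theta j/4}\qquad\text{for all }j. \tag{3.7}$$

For every $w$, the function $L_j(\cdot,w)$ is a mollification of the measure $\mu_w\circ u^{-1}$. Hence $L(\cdot,w)$ is a density of that measure in the interior of $K$. Letting $I$ and $K$ increase completes the proof. □

## 4. Hölder conditions and uniform dimension results

We first estimate the local times of small intervals, and then determine the dimensions of images and inverse images. A *cell of level $j$* is the product of a closed dyadic time interval of length $4^{-j}$ and a closed dyadic cube of side $2^{-j}$. Its $\rho$-diameter is comparable to $\varepsilon_j=2^{-jH}$.

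### 4.1. Hölder conditions for the local times

Assume $d<Q$. Put $L^*(T)=\sup_{y\in K}L(y,T)$ and

$$\beta=\min\Big\{1+k-\frac{Hd}2,\ 2+k-Hd\Big\}.$$

**Theorem 4.1.** *Almost surely, for every $\eta>0$ there is $C<\infty$ such that the following hold for all $h\in(0,1]$ and all intervals $T\subset I$.*

(i) *If the time side of $T$ is at most $h^2$ and its space sides are at most $h$, then $L^*(T)\le Ch^{H(Q-d)-\eta}$.*

(ii) *If all sides of $T$ are at most $h$, then $L^*(T)\le Ch^{\beta-\eta}$.*

**Proof.** As in [1, Lemmas 3.4 and 3.7], we share the exponent $d$ between the directions. Since $Hd<2+k$, there is $\vartheta\in[0,1]$ with $\vartheta Hd<2$ and $(1-\vartheta)Hd<k$. For any such $\vartheta$,

$$\rho(z,z')^{-d}\le|t-t'|^{-\vartheta Hd/2}\,|x-x'|^{-(1-\vartheta)Hd}.$$

So, if $T$ has time side at most $h_1\le1$ and space sides at most $h_2\le1$, then

$$V_\varepsilon(\lambda|_T)\le c\,h_1^{1-\vartheta Hd/2}\,h_2^{k-(1-\vartheta)Hd}. \tag{4.1}$$

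For $h_1=h^2$ and $h_2=h$, the right-hand side is $ch^{H(Q-d)}$. For $h_1=h_2=h$, take $\vartheta=1$ if $Hd<2$, and let $\vartheta$ increase to $2/(Hd)$ otherwise. The exponent of $h$ then equals or approaches $\beta$.

Fix an integer $A$ with $A\theta/4\ge2+k$, where $\theta$ is as in (3.7). Let $T$ range over the intersections of $I$ with the cells of level $j$ and with the dyadic cubes of side $2^{-j}$. There are at most $c2^{(2+k)j}$ of them. By (2.13) and the Borel–Cantelli lemma, almost surely, for all large $j$ and all these $T$,

$$\sup_{y\in K}L_{Aj}(y,T)\le c\,2^{Adj}S(\lambda|_T,2^{-Aj})\le c\,2^{\eta j/2}\,V_{2^{-Aj}}(\lambda|_T).$$

By (3.7), replacing $L_{Aj}$ by $L$ costs at most $C2^{-(2+k)j}$. With (4.1), this proves both assertions for these intervals. Any interval in the statement is covered by a bounded number of them, with $2^{-j}$ comparable to $h$. □

The exponents are optimal in the sense that they give the exact dimensions in Theorem 4.4 below. We do not obtain logarithmic refinements such as those proved for fractional Brownian sheets in [1].

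### 4.2. Images and inverse images

Among the cells of level $j$ that meet $I$, we consider three kinds of families, each with an index $D$:

- all the cells, with $D=Q$;
- the cells with a given space factor, with $D=2/H$;
- the cells with a given time factor, with $D=k/H$.

**Lemma 4.2.** *Let $\eta>0$. Almost surely, for all large $j$, all $y\in K$ and each of these families, at most $\varepsilon_j^{-(D-d)_+-\eta}$ cells of the family meet $\{z\in I:|u(z)-y|\le\varepsilon_j\}$.*

**Proof.** Write $\varepsilon=\varepsilon_j$. Choose a nonrandom point of $I$ in each cell of the family, and let $\mu$ be the sum of the unit masses at these points. A $\rho$-ball of radius $2^i\varepsilon$ has $\mu$-measure at most $c2^{iD}$, and $\mu(I)\le c\varepsilon^{-D}$. Summing over dyadic annuli gives

$$V_\varepsilon(\mu)\le c\,(j+1)\,\varepsilon^{-d-(D-d)_+}.$$

Let $\eta'=\eta/(d+2)$, where we may assume $\eta<1$, and put $\varepsilon'=2\varepsilon^{1-\eta'}$. Almost surely, for large $j$, the oscillation of $u$ on the intersection of $I$ with any cell of level $j$ is less than $\varepsilon^{1-\eta'}$. The number of cells to be counted is then at most $S(\mu,\varepsilon')$.

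There are at most $c2^{(2+k)j}$ families. So (2.13) and the Borel–Cantelli lemma show that almost surely, for all large $j$ and all families,

$$S(\mu,\varepsilon')\le(\varepsilon')^{d-\eta'}V_\varepsilon(\mu)\le c\,(j+1)\,\varepsilon^{-(D-d)_+-(d+1)\eta'}.$$

For large $j$ this is less than the stated bound. □

**Theorem 4.3.** *With probability one, the following hold simultaneously for all sets $F\subset(0,\infty)\times\mathbb X$ with $u(F)\subset O$.*

(i) *If $d\ge Q$, then $\dim u(F)=\dim_\rho F$.*

(ii) *If $d\ge2/H$ and $F=E\times\{x\}$, then $\dim u(F)=\frac2H\dim E$.*

(iii) *If $d\ge k/H$ and $F=\{t\}\times E$, then $\dim u(F)=\frac1H\dim E$.*

In case (W) with $O=\mathbb R^d$, part (iii) is (1.6) for every $d\ge2$. Since $\dim u(F)\le d$, none of the three lower bounds on $d$ can be relaxed.

**Proof.** In each case the asserted value is $\dim_\rho F$. Hölder continuity gives $\dim u(F)\le\dim_\rho F$.

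For the converse, countable stability allows us to assume $F\subset I$ and $u(F)\subset K$. For every $j$, the set $F$ is covered by a single family of level $j$ whose index satisfies $D\le d$. Let $s>\dim u(F)$. Cover $u(F)$ by balls with centers in $K$ and arbitrarily small radii $\varepsilon_{j_i}$, such that $\sum_i\varepsilon_{j_i}^s\le1$. By Lemma 4.2, the part of $F$ mapped into the $i$th ball is covered by at most $\varepsilon_{j_i}^{-\eta}$ cells of level $j_i$.

The sum of the $(s+\eta)$th powers of the $\rho$-diameters of all these cells is at most $c$. Hence $\dim_\rho F\le s+\eta$. Let $s\downarrow\dim u(F)$, and let $\eta\downarrow0$ along a sequence. The null sets used do not depend on $F$. □

We finish with the dimensions $d<Q$. For a nondegenerate interval $T\in\mathcal A$, let

$$O_T=\{y\in O:L(y,T)>0\}.$$

This set is open. It is dense in $u(T)\cap O$, because every open set that meets $u(T)$ has positive occupation measure.

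**Theorem 4.4.** *Assume $d<Q$. With probability one, for all nondegenerate $T\in\mathcal A$, all nonempty Borel sets $B\subset O_T$ and all $y\in O_T$,*

$$\dim_\rho\big(T\cap u^{-1}(B)\big)=Q-d+\dim B, \tag{4.2}$$

$$\dim\big(T\cap u^{-1}(y)\big)=\beta. \tag{4.3}$$

In case (W), $\beta=\min\{2-d/4,\ 3-d/2\}$.

**Proof.** We may assume $T\subset I$, $B\subset K$ and $y\in K$. The upper bound in (4.2) follows from the covering argument of Theorem 4.3, now with $\varepsilon_j^{-(Q-d)-\eta}$ cells for each ball.

By Lemma 4.2, the set $T\cap u^{-1}(y)$ is covered by at most $2^{j(2+k-Hd+\eta)}$ cells of level $j$. Each cell lies in a cube of side $2^{-j}$. It is also the union of $2^{jk}$ cubes of side $4^{-j}$. These two coverings give the two terms in the definition of $\beta$, and hence the upper bound in (4.3).

For fixed $y\in O$, the interval function $T'\mapsto L(y,T')$ is nonnegative, additive and continuous. It vanishes when $y\notin u(T')$. Indeed, these properties follow from the definition of the local time and its joint continuity. Thus $L(y,\cdot)$ extends to a Borel measure carried by $u^{-1}(y)$. Theorem 4.1(ii) and the mass distribution principle give the lower bound in (4.3).

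Finally, suppose that $0<s<\dim B$. Frostman's lemma [16, Theorem 8.8] gives a probability measure $\pi$ on a compact subset of $B$ that assigns mass at most $Cr^s$ to each ball of radius $r$. If $\dim B=0$, take $s=0$ and let $\pi$ be a point mass in $B$. The measure

$$\Lambda=\int L(y,\cdot\cap T)\,\pi(dy)$$

is nonzero and is carried by $T\cap u^{-1}(B)$. For a cell $U$ of level $j$, only levels $y\in u(U\cap I)$ contribute to $\Lambda(U)$, and this set has diameter at most $C\varepsilon_j^{1-\eta}$. By Theorem 4.1(i),

$$\Lambda(U)\le C\,\varepsilon_j^{\,Q-d-\eta+s(1-\eta)}.$$

A $\rho$-ball of radius $\varepsilon_j$ meets a bounded number of cells of level $j$. The mass distribution principle therefore gives the lower bound in (4.2), on letting $\eta\downarrow0$ and $s\uparrow\dim B$. □

## References

[1] A. Ayache, D. Wu and Y. Xiao. Joint continuity of the local times of fractional Brownian sheets. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008).

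[2] B. Boufoussi and Y. Nachit. Local times for systems of non-linear stochastic heat equations. *Stoch. Partial Differ. Equ. Anal. Comput.* **11** (2023).

[3] L. Chen, C. Y. Lee and P. Xia. Strong local nondeterminism for stochastic time-fractional slow and fast diffusion equations. arXiv:2602.05317.

[4] R. C. Dalang. Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. *Electron. J. Probab.* **4** (1999).

[5] R. C. Dalang, D. Khoshnevisan and E. Nualart. Hitting probabilities for systems of non-linear stochastic heat equations with multiplicative noise. *Probab. Theory Related Fields* **144** (2009).

[6] R. C. Dalang, D. Khoshnevisan and E. Nualart. Hitting probabilities for systems of non-linear stochastic heat equations in spatial dimension $k\ge1$. *Stoch. Partial Differ. Equ. Anal. Comput.* **1** (2013).

[7] R. C. Dalang, C. Mueller and Y. Xiao. Polarity of almost all points for systems of nonlinear stochastic heat equations in the critical dimension. *Ann. Probab.* **49** (2021).

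[8] R. C. Dalang, D. Nualart and F. Pu. Sharp upper bounds on hitting probabilities for the solution to the stochastic heat equation on the line. arXiv:2508.11859.

[9] A. Debussche and M. Romito. Existence of densities for the 3D Navier–Stokes equations driven by Gaussian noise. *Probab. Theory Related Fields* **158** (2014).

[10] M. Foondun, D. Khoshnevisan and P. Mahboubi. Analysis of the gradient of the solution to a stochastic heat equation via fractional Brownian motion. *Stoch. Partial Differ. Equ. Anal. Comput.* **3** (2015).

[11] N. Fournier and J. Printems. Absolute continuity for some one-dimensional processes. *Bernoulli* **16** (2010).

[12] D. Geman and J. Horowitz. Occupation densities. *Ann. Probab.* **8** (1980).

[13] R. Kaufman. Une propriété métrique du mouvement brownien. *C. R. Acad. Sci. Paris* **268** (1969).

[14] D. Khoshnevisan, C. Y. Lee, F. Pu and Y. Xiao. Uniform dimension theorems for parabolic SPDEs. Preprint, 2025.

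[15] K. Lê. A stochastic sewing lemma and applications. *Electron. J. Probab.* **25** (2020).

[16] P. Mattila. *Geometry of Sets and Measures in Euclidean Spaces*. Cambridge Univ. Press, 1995.

[17] D. Monrad and L. D. Pitt. Local nondeterminism and Hausdorff dimension. In *Seminar on Stochastic Processes 1986*. Birkhäuser, 1987.

[18] C. Mueller and R. Tribe. Hitting properties of a random string. *Electron. J. Probab.* **7** (2002).

[19] M. Sanz-Solé and M. Sarrà. Hölder continuity for the stochastic heat equation with spatially correlated noise. In *Seminar on Stochastic Analysis, Random Fields and Applications III*. Birkhäuser, 2002.

[20] T. Shiga. Two contrasting properties of solutions for one-dimensional stochastic partial differential equations. *Canad. J. Math.* **46** (1994).

[21] P. Shmerkin and V. Suomala. Spatially independent martingales, intersections, and applications. *Mem. Amer. Math. Soc.* **251** (2018).

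[22] J. B. Walsh. An introduction to stochastic partial differential equations. *Lecture Notes in Math.* **1180**. Springer, 1986.

[23] Y. Xiao. Sample path properties of anisotropic Gaussian random fields. In *A Minicourse on Stochastic Partial Differential Equations*, *Lecture Notes in Math.* **1962**. Springer, 2009.
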